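\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\np}{\mathsf{N}}
\newcommand{\spo}{\mathsf{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
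\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On torus equivariant $S^{2n}$-bundles over $S^{2m}$\\ and the realization of GKM fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a GKM fibration with two-vertex fibers over the graph of the standard $T^m$-action on $S^{2m}$ to come from an equivariant linear $S^{2n}$-bundle. If the two fibers have no label in common, the condition is that the graph is orientable and that an explicit simplicial cycle lifts to $KR$-homology. We also determine all pairs $(m,n)$ for which orientability alone is sufficient, as Goertsches, Konstantis and Zoller proved for $m=n=2$. It is sufficient for all $n$ if $m\leq 5$. For $m\geq 6$ it is sufficient exactly below an explicit bound on $n$, and from this bound on there are orientable fibrations which are not the graph of any GKM manifold.
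\end{abstract}

\section{Introduction}

Petrie's conjecture \cite{Petrie} predicts that a nontrivial circle action on a homotopy complex projective space forces its Pontryagin classes to be standard. Goertsches, Konstantis and Zoller \cite{GKZ} showed that the analogous statement fails for GKM manifolds, a class of torus actions whose cohomology and characteristic classes can be read off from a labelled graph. Their examples come from a realization theorem \cite[Theorem 1.1]{GKZ}: an orientable GKM graph which fibers in biangles over the graph of the standard $T^2$-action on $S^4$ is always the graph of an equivariant linear $S^4$-bundle over $S^4$.

In this paper we solve the corresponding realization problem in all dimensions. By an \emph{$(m,n)$-fibration}, where $m\geq2$ and $n\geq1$, we mean a GKM fibration whose base has two vertices and $m$ edges and whose fibers have two vertices and $n$ edges. It is \emph{standard} if the base is the graph of the standard $T^m$-action on $S^{2m}$. It is \emph{linearly realizable} if it is induced by the sphere bundle of an equivariant vector bundle of rank $2n+1$ over the corresponding sphere $S^{2m}$. Our first result gives the exact range in which the theorem of \cite{GKZ} remains true. Put $\nu(m)=\infty$ for $m\leq5$, and for $m\geq 6$ put
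\[
\nu(m)=2^{m-1}-2^{q-2},\qquad\text{where $q$ is the largest integer with $q\leq m$ and $q\equiv2 \bmod 4$.}
\]
Thus $\nu(6),\dots,\nu(10)$ are $16,48,112,240,256$.

\begin{thm}\label{thm:range}
The following conditions on $m$ and $n$ are equivalent.
\begin{enumerate}
\item Every orientable standard $(m,n)$-fibration is linearly realizable.
\item Every orientable standard $(m,n)$-fibration is the graph of some GKM manifold.
\item $n<\nu(m)$.
\end{enumerate}
\end{thm}

Outside this range one has to decide realizability for each fibration separately. To a standard fibration we associate in Section \ref{sec:combinatorial} a simplicial complex $K$ of dimension $m-1$ with an involution. It has one facet $\{(1,s_1),\dots,(m,s_m)\}$ for each weight $s\in\ZZ^m$ which occurs, up to sign, in exactly one of the two fibers. The GKM congruences say that the facets, with signs according to the fiber, form a cycle $F$. If the graph is orientable and of twisted type, it singles out a sphere $\Sigma\subset K$ of codimension two. For product type, homology relative to $\Sigma$ is to be read as reduced homology.

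\begin{thm}\label{thm:KR}
A standard $(m,n)$-fibration whose two fibers have no label in common is linearly realizable if and only if it is orientable and the cycle $F$ lifts to $KR_{m-1}(K,\Sigma)$.
\end{thm}

For example, every closed oriented manifold of dimension $d\geq2$ gives rise to an orientable fibration over $S^{2d+2}$ which is linearly realizable precisely if the manifold is spin$^c$ (Corollary \ref{cor:spinc}). Theorem \ref{thm:KR} is the explicit form of a criterion which allows common labels, arbitrary tori and more general base weights. Denote by $U$, $V$, $W$ the representations given by the labels of the base and of the two fibers, and by $P$ the sum of the weight spaces which occur in only one of $V$ and $W$.

\begin{thm}\label{thm:general}
Let $\Gamma$ be an orientable $(m,n)$-fibration such that no four labels of the base lie in a plane. Then the following are equivalent.
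\begin{enumerate}
\item $\Gamma$ is linearly realizable.
\item For some $N$, the representations $V\oplus\RR\oplus P^N$ and $W\oplus\RR\oplus P^N$ define isomorphic equivariant vector bundles over the unit sphere $S(U)$.
\item The $K$-theoretic obstruction $o(\Gamma)$ of Definition \ref{def:obstruction} vanishes.
\end{enumerate}
\end{thm}

There is no assumption on $n$. The reason is that the GKM congruences force every relevant isotypic component of the fibers into the stable range. The obstruction lies in the quotient of a $KO$-group by a subgroup depending on the common labels. We compute this subgroup only in the situation of Theorem \ref{thm:KR}. The hypothesis on the base cannot be omitted (Example \ref{ex:B2}), and we do not settle the case of four coplanar base labels.

Finally, the realization results extend \cite[Theorem 1.2]{GKZ} from the first Pontryagin class to all higher ones.

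\begin{thm}\label{thm:Petrie}
Let $m=2k\geq4$ and $n\geq2^{m-1}$. Among the equivariant linear $S^{2n}$-bundles over the standard action on $S^{2m}$ there are infinitely many GKM manifolds which are homotopy equivalent to $S^{2m}\times S^{2n}$ and are pairwise distinguished, up to homeomorphism, by the divisibility of $p_k$. If $4$ divides $m$, this holds if and only if $n\geq2^{m-2}$.
\end{thm}

Apart from \cite{GKZ}, realization theorems were obtained in dimension six in \cite{GKZfib,GKZcorr}, and for flag fibers over quasitoric $4$-manifolds in \cite{GKWZ}, where non-realizable fibrations appear as well. Six-dimensional GKM manifolds with four fixed points are studied in \cite{JKMS}, the relation of orientability to Poincar\'e duality in \cite{GKZor}, and homotopy equivalent non-homeomorphic torus manifolds in \cite{Wiemeler}. Equivariant bundles with prescribed isotropy representations are the subject of \cite{HH}.

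Several of our tools have precedents. The complex $K$ is an analogue of Payne's branched cover of a fan \cite{Payne}; see \cite{Suen} for the algebraic realization problem in that setting. Our $C^*$-algebras are reminiscent of Cuntz's noncommutative simplicial complexes \cite{Cuntz}. Cancellation in terms of multiplicities of isotropy representations is treated in general in \cite{BM}. Lemma \ref{lem:small} is a symmetric version of Potapov's classification of small Latin bitrades \cite{Potapov}, and we follow his slicing argument.

After the preliminaries and the combinatorial Section \ref{sec:combinatorial}, we prove Theorems \ref{thm:general} and \ref{thm:KR} and the positive half of Theorem \ref{thm:range} in Section \ref{sec:construction}. Section \ref{sec:nonreal} contains the negative half, and Section \ref{sec:Pontryagin} the proof of Theorem \ref{thm:Petrie}. Section \ref{sec:extensions} discusses other base weights.

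\section{Preliminaries}

\subsection{GKM actions}

We use the conventions of \cite[Section 2.1]{GKZ}. Let $T$ be a compact torus with weight lattice $\Lambda$. A \emph{GKM manifold} is a closed orientable $T$-manifold $M$ with $H^{\mathrm{odd}}(M;\ZZ)=0$ and finitely many fixed points, in which the orbits of dimension at most one form a finite union of invariant $2$-spheres. Its graph has the fixed points as vertices and the spheres as edges, labelled by their weights in $\Lambda/\pm1$. If $M$ is connected, then so is the graph \cite{GKM}.

In an abstract GKM graph the labels at each vertex are pairwise linearly independent. Moreover, for each edge $e$ there is a bijection between the edges at its two ends, the connection, which preserves the labels up to sign and modulo the label of $e$. Choose lifts of the labels to $\Lambda$, and let $\eta(e)$ be minus the product of the signs in these congruences, taken over the edges other than $e$. The graph is \emph{orientable} if the product of $\eta$ along every closed edge path is $1$. This is independent of the choices and holds for the graph of a GKM manifold \cite[Section 2.3]{GKZcorr}. In a \emph{GKM fibration} \cite{GSZ}, each edge of the base has a unique horizontal lift, with the same label, at each vertex over its initial point. The connection respects horizontal and vertical edges and covers that of the base.

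\subsection{Real $K$-theory}\label{sec:Ktheory}

All $C^*$-algebras are real, and we use their $K$-theory and Kasparov's bivariant theory \cite{Kasparov,Schroeder}. Recall that the index map $\ind\colon KO_1(\cA/\cJ)\to KO_0(\cJ)$ sends a unitary which lifts to a partial isometry $h$ to $[1-h^*h]-[1-hh^*]$.

For a locally compact space $X$ with involution $\tau$, we give $C_0(X,\CC)$ the real structure $\phi\mapsto\overline{\phi\circ\tau}$ and write $C_0(X)$ for the resulting real algebra. Then $KR^{\mathrm{lf}}_j(X)=KKO_j(C_0(X),\RR)$ is the locally finite homology theory belonging to Atiyah's $KR$-theory \cite{Atiyah}. It is $KO$-homology if $\tau$ is trivial, and $KR_j(X\sqcup X)=KU_j(X)$ if $\tau$ swaps the two copies. Forgetting $\tau$ gives a map to $KU$-homology. With $\RR_-$ the sign representation, there is an isomorphism
\begin{equation}\label{eq:Bott}
KR_j^{\mathrm{lf}}(\RR^a\times\RR_-^b)\cong KO_{j-a+b},
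\end{equation}
under which the forgetful map becomes complexification. Complexification $KO_{8l}\to KU_{8l}$ and realification $KU_4\to KO_4$ are bijective, and $KO_1=\ZZ_2$, $KO_3=0$.

Simplicial complexes contain the empty simplex, except for the \emph{void} complex, which has no simplices at all. We regard $\{\emptyset\}$ as $S^{-1}$. If $cL$ denotes the open cone on $L$, which is empty for the void complex, we put
\[
KR_j(L',L)=KR_{j+1}^{\mathrm{lf}}(cL'\setminus cL).
\]
This is the usual relative group unless $L$ is void, in which case it is the reduced group $\widetilde{KR}_j(L')$.

The next lemma is the argument of Hirzebruch and Hopf \cite{HiHo} with twisted coefficients.

\begin{lem}\label{lem:fundamental}
Let $X$ be a compact oriented smooth manifold of dimension $d\in\{3,4\}$ and $\tilde X\to X$ a double cover. Then $KR_d(\tilde X,\partial\tilde X)$ contains a class whose image in $KU$-homology is a fundamental class for the induced orientation.
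\end{lem}

\begin{proof}
Let $\ZZ_\lambda$ be the local system of the cover and $\beta\colon H^2(X;\ZZ_2)\to H^3(X;\ZZ_\lambda)$ the Bockstein. The class $\beta w_2(X)$ is the obstruction to lifting the structure group $\SO(d)\times\ZZ_2$ of the tangent bundle and the cover to $\mathrm{Spin}(d)\times_{\pm1}\OO(2)$. Such a lift is a Real spin$^c$ structure of type $(d,0)$ on $\tilde X$, and its Dirac operator defines the required class; see \cite{Kasparov,HMSV}.

For $d=3$ we have $w_2=0$. For $d=4$ we pass to the double and assume that $X$ is closed. By Poincar\'e duality it suffices to evaluate $\beta w_2$ against all $\xi\in H^1(X;\ZZ_\lambda\otimes\QQ/\ZZ)$. Let $y\in H^2(X;\ZZ_\lambda)$ be the Bockstein of $\xi$. By Wu's formula, the value is $\frac12\langle w_2y,[X]\rangle=\frac12\langle y^2,[X]\rangle\in\QQ/\ZZ$. It vanishes because $y^2\in H^4(X;\ZZ)$ is torsion.
\end{proof}

\section{Combinatorial classification}\label{sec:combinatorial}

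\subsection{Orientability}

Consider an $(m,n)$-fibration $\Gamma$ with base labels $\pm\alpha_1,\dots,\pm\alpha_m$. In the standard case $\Lambda=\ZZ^m$ and $\alpha_i=e_i$. Put $U=\bigoplus\CC_{\alpha_i}$, $H_i=\ker\alpha_i$ and $H_I=\bigcap_{i\in I}H_i$. Let $\np_\pm$ and $\spo_\pm$ be the vertices of the two fibers, and $\pm v_j$ and $\pm w_j$ their labels. We regard $V=\bigoplus\CC_{v_j}$ and $W=\bigoplus\CC_{w_j}$ as oriented real representations. The two edges with label $\alpha_i$ join $\np_\pm$ to $\spo_{\pm\epsilon_i}$, for a sign vector $\epsilon\in\{\pm1\}^m$ which is well defined up to a global sign. The graph is of \emph{product type} if $\epsilon$ is constant and of \emph{twisted type} otherwise. Put
\[
F=\sum_j(x^{v_j}+x^{-v_j})-\sum_j(x^{w_j}+x^{-w_j})\in\ZZ[\Lambda].
\]
We write $|G|$ for the number of monomials of $G\in\ZZ[\Lambda]$, and $\overline G$ for its image under $x^s\mapsto x^{-s}$.

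Call $(V,W)$ \emph{admissible} if the $\alpha_i,v_j$ are pairwise independent, the $\alpha_i,w_j$ are pairwise independent, and $F$ is divisible by every $1-x^{\alpha_i}$. The last condition means that $V\cong W$ as $H_i$-representations, that is, that the $w_j$ can be matched with the $\pm v_j$ modulo $\alpha_i$. Let $\delta_i$ be the product of the signs in such a matching. It is the determinant of every $H_i$-equivariant isometry $V\to W$, since the centralizer of $H_i$ in $\OO(V)$ is a product of unitary groups.

\begin{lem}\label{lem:orientable}
The data $(V,W,\epsilon)$ define an $(m,n)$-fibration if and only if $(V,W)$ is admissible. It is orientable if and only if $\delta_i\epsilon_i$ is independent of $i$. In particular, every admissible pair belongs to exactly one orientable fibration.
\end{lem}

\begin{proof}
Admissibility is necessary by definition. Conversely, use the matchings to transport vertical edges along horizontal ones, and preserve labels in all other cases. For this connection $\eta=-1$ on vertical edges and $\eta=-\delta_i$ on the edges labelled $\alpha_i$. Going out along $\alpha_i$, back along $\alpha_j$, and along a vertical edge if $\epsilon_i\neq\epsilon_j$, we get the product $\delta_i\epsilon_i\delta_j\epsilon_j$. So the condition is necessary. If it holds, then $\eta$ is the coboundary of the function $\np_\pm\mapsto\pm1$, $\spo_\pm\mapsto\mp\delta_1\epsilon_1$.
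\end{proof}

Let $V_0\subset V$ and $W_0\subset W$ be the sums of the weight spaces whose label does not occur in the other fiber, and write
\[
E=V\oplus\RR=V_0\oplus C,\qquad E'=W\oplus\RR=W_0\oplus C,\qquad P=V_0\oplus W_0.
\]
The coefficients of $F$ lie in $\{0,\pm1\}$, and $\overline F=F$. The positive and negative terms of $F$ are the weights of $V_0\otimes\CC$ and $W_0\otimes\CC$. In particular $|F|\leq4n$.

\begin{lem}\label{lem:size}
Let $I$ be a set of $k\geq1$ indices, let $\Lambda_I$ be the lattice generated by the $\alpha_i$ with $i\in I$, and let $r$ be its rank. Suppose that the part $F_c$ of $F$ supported in a coset $c\in\Lambda/\Lambda_I$ is nonzero. Then $|F_c|\geq2k$. If $c=-c$ and no four base labels lie in a plane, then $|F_c|\geq4k-2r$.
\end{lem}

\begin{proof}
For $i\in I$, the element $F_c$ is divisible by $1-x^{\alpha_i}$, so its Newton polytope has the segment $[0,\alpha_i]$ as a Minkowski summand. Hence this polytope has at least as many vertices as the arrangement of the hyperplanes $\alpha_i^\perp$ has chambers. Some $r$ of the hyperplanes define $2^r$ chambers. Each further one is cut by these into at least $2^{r-1}$ chambers, and therefore adds at least that many. Thus
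\[
|F_c|\geq2^r+(k-r)2^{r-1}.
\]
For $r=2$ the right hand side is $2k$. For $r\neq2$ it is at least $4k-2r\geq2k$; note that $r=1$ implies $k=1$. Only the second claim for $r=2$, $k=3$ remains. There $|F_c|\geq6$. But $F_c$ has equally many positive and negative terms, and $s\mapsto-s$ acts freely on both sets. So $|F_c|$ is divisible by $4$, and $|F_c|\geq8$.
\end{proof}

\subsection{The weight complex}

In the rest of this section $\Gamma$ is standard. Choose a finite set $A=-A\subset\ZZ$ such that $A^m$ contains $0$ and all fiber weights. Let $J$ be the $m$-fold join of $A$. Its simplices are the functions $\sigma\colon\dom\sigma\to A$ with $\dom\sigma\subset\{1,\dots,m\}$, and its facets are the elements of $A^m$. We orient them by the order of the coordinates. The involution $\sigma\mapsto-\sigma$ fixes the simplices $\sigma\equiv0$ pointwise and moves all others.

\begin{defn}
The \emph{weight complex} $K\subset J$ is the subcomplex generated by the support of $F$. For a sign vector $\epsilon$, the subcomplex $\Sigma_\epsilon\subset J$ consists of all $\sigma\equiv0$ such that $\epsilon$ is not constant on the complement of $\dom\sigma$.
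\end{defn}

Divisibility by all $1-x_i$ says that $F$ is an $(m-1)$-cycle of $K$. The complex $\Sigma_\epsilon$ is void if $\epsilon$ is constant. Otherwise it is the join of the boundaries of two simplices, hence an $(m-3)$-sphere. In Theorem \ref{thm:KR}, $\Sigma$ is $\Sigma_\epsilon$ for the sign vector of $\Gamma$.

If $K'$ is the $(m-2)$-skeleton of $K$, then the forgetful map identifies $KR_{m-1}(K,K')$ with the group of invariant $(m-1)$-chains. So $F$ is an element of this group, and a \emph{lift} of $F$ is a preimage of this element. No fiber weight lies on a coordinate axis, so the fixed subcomplex $K_0\subset K$ has dimension at most $m-3$.

\begin{lem}\label{lem:Sigma}
If $\Gamma$ is orientable and $\epsilon_i\neq\epsilon_j$, then $V_0$ has a weight in $\ZZ e_i+\ZZ e_j$. Consequently $\Sigma_\epsilon\subset K$.
\end{lem}

\begin{proof}
Otherwise the torus $H_i\cap H_j$ has no nonzero fixed vector in $V_0$, so its centralizer in $\OO(V_0)$ is connected. Then $H_i$-equivariant and $H_j$-equivariant isometries $V_0\to W_0$ have the same determinant. Thus $\delta_i=\delta_j$, contradicting Lemma \ref{lem:orientable}.
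\end{proof}

\subsection{Fibrations with few labels}

For even $q$ with $2\leq q\leq m$ put
\[
F_{m,q}=\prod_{i<q}(x_i-x_i^{-1})\cdot\Bigl(\prod_{i\geq q}(x_i-1)-\prod_{i\geq q}(x_i^{-1}-1)\Bigr).
\]
It is symmetric and has $2^{m+1}-2^q$ monomials, all with coefficient $\pm1$. Their exponent vectors have entries in $\{0,\pm1\}$, at least $q$ of which are nonzero. So $F_{m,q}$ comes from an admissible pair with $n=2^{m-1}-2^{q-2}$. We get an admissible pair for every larger $n$ by adding common labels
\begin{equation}\label{eq:common}
(2,\dots,2,l),\qquad l=3,4,\dots
\end{equation}

\begin{lem}\label{lem:small}
If $0<|F|<2^{m+1}$, then after renumbering the coordinates $F=\pm F_{m,q}(x_1^{a_1},\dots,x_m^{a_m})$ for some even $q$ and some nonzero integers $a_i$.
\end{lem}

\begin{proof}
Consider nonzero Laurent polynomials $G$ in $k$ variables which are divisible by all $1-x_i$ and have coefficients in $\{0,\pm1\}$. The nonzero coefficients of the powers of one variable, the \emph{slices}, are polynomials of the same kind in $k-1$ variables, and their sum is zero. By induction $|G|\geq2^k$. If $|G|<\frac32\cdot2^k$, then there are exactly two slices, and by induction $G$ is a \emph{box} $\pm\prod_i(x_i^{b_i}-x_i^{c_i})$.

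Thus $F$ has at most three slices in each variable. By symmetry, the set of exponents of $x_i$ is $\{\pm a_i\}$ or $\{0,\pm a_i\}$. Put $y_i=x_i^{a_i}$ and assume that the first case occurs exactly for $i\leq j$. Then
\[
F=\prod_{i\leq j}(y_i-y_i^{-1})\cdot G,\qquad \overline G=(-1)^jG,\qquad |G|<2^{k+1},
\]
where $G$ depends on the remaining $k=m-j$ variables. If $k=0$, then $m$ is even and $F=\pm F_{m,m}(y)$.

If $k>0$, let $G_1$ be the coefficient of $y_m$ in $G$. Then $G=D+(-1)^j\overline D$ with $D=G_1(y_m-1)$. Counting the three slices gives $2|G_1|+2^{k-1}<2^{k+1}$, so $G_1$ and $D$ are boxes. Each variable occurs in $G$ with exponent zero, so $D$ has no factor $y_i-y_i^{-1}$. After changing the signs of some $a_i$ we have $D=\pm\prod_{i>j}(y_i-1)$. The constant term $\pm(1+(-1)^j)$ of $G$ lies in $\{0,\pm1\}$. Hence $j$ is odd and $F=\pm F_{m,j+1}(y)$.
\end{proof}

\section{Construction of the bundles}\label{sec:construction}

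\subsection{Clutching}

We allow arbitrary base labels again. The base sphere is $S(U\oplus\RR)$. Let $\OO(E,E')$ be the $T$-space of linear isometries $E\to E'$. A \emph{clutching map} is an equivariant map $g\colon S(U)\to\OO(E,E')$, or equivalently an isomorphism $\ul E\to\ul E'$ of product bundles over $S(U)$. Let $u_i\in\CC_{\alpha_i}$ be the standard unit vector.

\begin{lem}\label{lem:clutching}
$\Gamma$ is linearly realizable if and only if it is orientable and there is a clutching map $g$. In this case $g(u_i)$ acts on the summand $\RR$ by $\epsilon_i$, up to a sign independent of $i$.
\end{lem}

\begin{proof}
Equivariant bundles over the hemispheres are products, so every realization comes from a clutching map. Conversely, a clutching map can be made smooth \cite[Theorem VI.4.2]{Bredon} and then defines a smooth equivariant sphere bundle. Its total space is orientable and has no odd cohomology.

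An orbit of dimension at most one lies over a pole or over one of the spheres $S(\CC_{\alpha_i}\oplus\RR)$. The identity component of $H_i$ has no nonzero fixed vector in $V$ or $W$, so it fixes exactly two sections over the $i$th sphere. Moreover $g(u_i)=g_i\oplus\epsilon_i'$ with $g_i\colon V\to W$. Thus the total space is a GKM manifold with fibration $(V,W,\epsilon')$. As $S(U)$ is connected, $\det g(u_i)=\delta_i\epsilon_i'$ is independent of $i$. By Lemma \ref{lem:orientable}, this is the unique orientable fibration belonging to $(V,W)$.
\end{proof}

\subsection{The obstruction}

Let $R$ be a representation containing $P\oplus C$, and let $\cA=C(S(U),\End R)^T$. Subrepresentations of $R$ define constant projections such as $1_P$ and $1_C$. Let $\cJ\subset\cA$ be the ideal of all $f$ such that, for every $z$, the map $f(z)$ vanishes on those isotypic components of the stabilizer $T_z$ which do not occur in $P$.

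Evaluation $\cA\to\End_{T_z}R$ is onto, so a partition of unity shows that $1_P$ generates $\cJ$ as a closed ideal. By Morita invariance, $KO_0(\cJ)$ is the Grothendieck group of the equivariant direct summands of the bundles $\ul P^N$. We say that these are \emph{of type $P$}. They are exactly the bundles whose isotropy representations contain only irreducibles that occur in $P$.

\begin{defn}\label{def:obstruction}
Let $\cG$ be the unitary group of $1_C(\cA/\cJ)1_C$, and let $\ind\colon\cG\to KO_0(\cJ)$ be the index homomorphism. We put
\[
o(\Gamma)=[\ul V_0]-[\ul W_0]\in KO_0(\cJ)/\ind(\cG).
\]
\end{defn}

This does not depend on $R$. If $Q_1,Q_2$ are of type $P$, then an isometric isomorphism $\ul C\oplus Q_1\to\ul C\oplus Q_2$ reduces modulo $\cJ$ to an element $u\in\cG$. The formula for the index in Section \ref{sec:Ktheory} gives
\begin{equation}\label{eq:index}
\ind u=[Q_2]-[Q_1].
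\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemma \ref{lem:clutching} and \eqref{eq:index} show that (i) implies (iii).

Assume (iii), choose $u\in\cG$ with $\ind u=[\ul W_0]-[\ul V_0]$, and lift it to $a\in1_C\cA1_C$. At each point, $a$ is invertible on the isotypic components which do not occur in $P$. By compactness there is an equivariant map $b\colon\ul P^N\to\ul C$ such that $(a,b)\colon\ul C\oplus\ul P^N\to\ul C$ is onto. Its kernel $Q$ is of type $P$. Together with the projection onto $Q$ we obtain an isomorphism $\ul C\oplus\ul P^N\cong\ul C\oplus Q$, whose isometric part reduces to $u$. By \eqref{eq:index}, $[Q]-[\ul P^N]=[\ul W_0]-[\ul V_0]$. So $Q\oplus\ul V_0\oplus\ul P^{N'}\cong\ul W_0\oplus\ul P^{N+N'}$ for some $N'$, and
\[
\ul E\oplus\ul P^{N+N'}\cong\ul C\oplus Q\oplus\ul V_0\oplus\ul P^{N'}\cong\ul E'\oplus\ul P^{N+N'}.
\]
This is (ii).

Assume (ii). We have an equivariant map from $S(U)$ to $Z_N=\OO(E\oplus P^N,E'\oplus P^N)$, and we want to deform it into the subspace $Z=\OO(E,E')$. Give $S(U)$ the structure of a finite $T$-CW complex \cite{Illman}. It suffices to show that the pair $(Z_N^H,Z^H)$ is $l$-connected for every cell $T/H\times D^l$.

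Let $I=\{i\mid H\subset H_i\}$, and use the notation of Lemma \ref{lem:size}. Then $H=H_I$ has character group $\Lambda/\Lambda_I$. The orbit $T/H$ has dimension $r$, and the cell lies in the $(2k-1)$-sphere $S(U)^H$. Therefore
\[
l\leq2k-1-r.
\]
Since $I\neq\emptyset$, the space $Z^H$ is not empty. The pair $(Z_N^H,Z^H)$ is a product, over the cosets $c$ up to sign, of pairs
\[
(\U(\kappa+\kappa'),\U(\kappa))\quad\text{if }c\neq-c,\qquad(\OO(\kappa+\kappa'),\OO(\kappa))\quad\text{if }c=-c.
\]
Here $\kappa$ and $\kappa'$ are the multiplicities of $c$ in the complexifications of $E$ and $P^N$. If $F_c=0$, then $\kappa'=0$. Otherwise $\kappa\geq|F_c|/2$, and Lemma \ref{lem:size} applies. In the unitary case the pair is $2\kappa$-connected and $\kappa\geq k$. In the orthogonal case it is $(\kappa-1)$-connected and $\kappa\geq2k-r$. In all cases it is $l$-connected. Hence a clutching map exists, and (i) follows from Lemma \ref{lem:clutching}.
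\end{proof}

\subsection{Duality}

For the rest of this section $\Gamma$ is standard. We take $R$ such that $R_\CC$ has a basis of weight vectors $b_s$, $s\in A^m$, with $\overline{b_s}=b_{-s}$. For a simplex $\sigma\in J$, let $R_\sigma$ be the span of the $b_s$ with $s\supset\sigma$. Put $\cB=C_0(U,\End R)^T$. By restriction to $[0,\infty)^m$, the complexification of $\cB$ consists of the functions $f\in C_0([0,\infty)^m,\End R_\CC)$ such that $f(t)$ preserves $R_\sigma$ whenever $t$ vanishes on $\dom\sigma$. For an invariant subcomplex $L\subset J$ define the ideal
\[
\cB_L=\{f\in\cB\mid f(t)|_{R_\sigma}=0\text{ whenever }\sigma\notin L\text{ and $t$ vanishes on }\dom\sigma\}.
\]

\begin{prop}\label{prop:duality}
For invariant subcomplexes $L\subset L'$ there are isomorphisms
\[
\Phi\colon KO_j(\cB_{L'}/\cB_L)\longrightarrow KR_{j+m-1}(L',L)
\]
which are compatible, up to sign, with the long exact sequences of triples.
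\end{prop}

\begin{proof}
The open cone $cJ$ is the $m$-fold product of the open cone $cA$. For $s\in A^m$ and $t\in[0,\infty)^m$, let $t\cdot s\in cJ$ be the point whose $i$th coordinate lies on the ray $s_i$ at distance $t_i$ from the apex. Write $t\in\RR^m$ as $t^+-t^-$, with positive and negative parts $t^\pm$, and define
\[
\mu\colon\cB\otimes C_0(cJ)\longrightarrow C_0(\RR^m,\End R),\qquad
\mu(f\otimes\phi)(t)=f(t^+)\cdot\mathrm{diag}\bigl(\phi(t^-\cdot s)\bigr)_{s\in A^m}.
\]
For fixed $t$, decompose $R_\CC$ into the $R_\sigma$ with $\dom\sigma=\{i\mid t_i<0\}$. The first factor preserves this decomposition, and the second is scalar on each summand. So $\mu$ is a homomorphism, and it respects the real structures. The same decomposition shows that $\mu(f\otimes\phi)=0$ if $f\in\cB_L$ and $\phi|_{cL}=0$. Hence $\mu$ induces a homomorphism on $(\cB_{L'}/\cB_L)\otimes C_0(cL'\setminus cL)$. We define
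\[
\Phi(y)=\mu_*(y\otimes1)\in KKO_j\bigl(C_0(cL'\setminus cL),C_0(\RR^m)\bigr)=KR_{j+m-1}(L',L).
\]

These maps clearly commute with inclusions and quotient maps. For the boundary maps of a triple $L\subset L'\subset L''$, put
\[
B=\cB_{L''}/\cB_L,\quad \cI=\cB_{L'}/\cB_L,\quad B'=C_0(cL''\setminus cL),\quad \cI'=C_0(cL''\setminus cL').
\]
All these algebras are nuclear, and $\mu$ is defined on $(B\otimes B')/(\cI\otimes\cI')$. This algebra is an extension of $B/\cI\otimes B'/\cI'$ by $(\cI\otimes B'/\cI')\oplus(B/\cI\otimes\cI')$. The components of its boundary class are $\partial\otimes1$ and $1\otimes\partial'$. The boundary class vanishes after composition with the inclusion of the ideal. Applying $\mu$ gives the required compatibility.

By the five lemma we may now assume $L'\setminus L=\{\sigma,-\sigma\}$. Let $I$ be the complement of $\dom\sigma$. If $\sigma=-\sigma$, then $\cB_{L'}/\cB_L$ consists of the $C_0$-functions on $(0,\infty)^I$ with values in the real form of $\End R_\sigma$, and $cL'\setminus cL=(0,\infty)^{\dom\sigma}$. The map $\mu$ identifies their tensor product with the functions on an open orthant of $\RR^m$ with values in that matrix algebra. Hence $\Phi$ is bijective by suspension and Morita invariance. If $\sigma\neq-\sigma$, the same description holds with both algebras complex, and $\mu$ multiplies over $\CC$. After the same reductions, $\Phi$ is the standard isomorphism $KU_*\to KKO_*(\CC,\RR)$ which regards a complex module as a real one.
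\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $V$ and $W$ have no common label. A clutching map exists if and only if there is a sign vector $\epsilon'$ such that $\Sigma_{\epsilon'}\subset K$ and $F$ lifts to $KR_{m-1}(K,\Sigma_{\epsilon'})$. If so, one may take for $\epsilon'$ the sign vector of the orientable fibration belonging to $(V,W)$.
\end{prop}

\begin{proof}
If $L$ contains no facet of $J$, then $\cB_L=C_0(0,\infty)\otimes\cJ_L$ for an ideal $\cJ_L\subset\cA$. Proposition \ref{prop:duality} then gives
\[
KO_0(\cJ_L)\cong\widetilde{KR}_{m-2}(L).
\]
A simplex $\sigma$ lies in $K$ precisely if $R_\sigma$ contains a weight of $P$. So $\cJ=\cJ_{K'}$, and $\cB_K$ is the mapping cone of the inclusion $\End_TP\to\cJ$. On $KO_0(\cB_K/\cB_{K'})=KO_0(\End_TP)$, the map $\Phi$ sends the irreducible representation with weights $\pm s$ to the sum of the oriented facets $s$ and $-s$, up to a sign independent of $s$. Hence $[\ul V_0]-[\ul W_0]\in KO_0(\cJ)$ corresponds to $\pm\partial F\in\widetilde{KR}_{m-2}(K')$.

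Now we compute $\ind(\cG)$. We have $C=\RR$. The orbit space $S(U)/T$ is a simplex with faces $\Delta_I$, and $1_C(\cA/\cJ_L)1_C=C(D_L,\RR)$. Here $D_L$ is the union of those $\Delta_I$ for which the simplex $\sigma\equiv0$ with domain complementary to $I$ does not lie in $L$. The complex $D_{K'}$ contains all vertices. So $\cG$ is the group of sign vectors $\epsilon'$ which are constant on the faces of $D_{K'}$, that is, which satisfy $\Sigma_{\epsilon'}\subset K$.

We claim that the image of $\widetilde{KR}_{m-2}(\Sigma_{\epsilon'})$ in $\widetilde{KR}_{m-2}(K')$ is $\{0,\ind\epsilon'\}$. This is clear for constant $\epsilon'$. Otherwise put $L=\Sigma_{\epsilon'}$. Then $D_L$ consists of the two disjoint faces on which $\epsilon'$ is constant. So $\ind\epsilon'$ is the image of the index of $\epsilon'$ in
\[
KO_0(\cJ_L)\cong\widetilde{KO}_{m-2}(S^{m-3})=\ZZ_2.
\]
If the latter index were zero, the stabilization $\epsilon'\oplus1$ would lift to a unitary matrix over $\cA$. This would be a continuous map from $S(U)$ to an orthogonal group with determinant $\epsilon_i'$ at $u_i$, which is impossible. This proves the claim.

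By exactness, $F$ lifts to $KR_{m-1}(K,\Sigma_{\epsilon'})$ if and only if $\partial F\in\{0,\ind\epsilon'\}$. The first assertion now follows from Theorem \ref{thm:general}. By Lemma \ref{lem:clutching}, a clutching map reduces to $\pm\epsilon\in\cG$. So the second assertion follows from \eqref{eq:index}.
\end{proof}

Theorem \ref{thm:KR} is the combination of Proposition \ref{prop:criterion} and Lemma \ref{lem:clutching}.

We turn to the implication (iii)$\Rightarrow$(i) of Theorem \ref{thm:range}. A clutching map for $(V_0,W_0)$ gives one for $(V,W)$ by adding the identity. So in the next three subsections we assume that there are no common labels and that $F\neq0$.

\subsection{The case $m\leq3$}

A clutching map is the same as a map from the simplex $S(U)/T$ to $Z=\OO(E,E')$ which sends each face $\Delta_I$ into $Z^{H_I}$. The group $H_I$ is connected, so its centralizer in $\OO(E)$ is a product of unitary groups and one nontrivial orthogonal group. Thus $Z^{H_I}$ has two components, distinguished by the determinant. We can therefore define the map on vertices and edges with determinant one. For $m=3$ there remains an obstruction in $\pi_1(\SO(E))$. Each centralizer contains a maximal torus of $\SO(E)$, whose fundamental group maps onto $\pi_1(\SO(E))$. So the obstruction can be removed by changing the map on one edge.

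\subsection{The case $m=4,5$}

Put $d=m-1$ and $K_h=K\times_{\ZZ_2}S^\infty$. Since $\dim K_0\leq d-2$, the invariant cycle $F$ defines a class in
\[
H_d(K/\ZZ_2,K_0)=H_d(K_h,K_0\times\RR P^\infty).
\]
The oriented bordism groups of a point vanish in degrees $1,2,3$. So this class is represented by a map from a compact oriented $d$-manifold $X$ with boundary. Moreover, the bordism class of $\partial X$ is determined by its homology class in
\[
H_{d-1}(K_0\times\RR P^\infty)\cong H_{d-2}(K_0;\ZZ_2)\oplus H_{d-4}(K_0;\ZZ_2).
\]
The complex $K_0$ lies in the $d$-simplex $0\in A^m$. A $(d-2)$-cycle mod $2$ in this simplex is the boundary of a set of $(d-1)$-faces. It is thus the fundamental cycle of $\Sigma_{\epsilon'}$ for some sign vector $\epsilon'$, which is constant if the cycle is zero. After attaching a bordism to $X$, we may therefore assume that $\partial X$ is the disjoint union of $\Sigma_{\epsilon'}\times\RR P^1$, where $\Sigma_{\epsilon'}\subset K_0$, and, if $d=4$, of copies of $\RR P^3$ lying over vertices of $K_0$.

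The induced double cover $\tilde X$ maps equivariantly to $K$. Its boundary maps into the union of $\Sigma_{\epsilon'}$ with these vertices, and its degrees over the facets are the coefficients of $F$. By Lemma \ref{lem:fundamental}, $F$ lifts to the $KR$-homology of $K$ relative to this union. As $KO_3=0$, the additional vertices can be dropped.

If $\epsilon'$ is not constant, we have a lift to $KR_d(K,\Sigma_{\epsilon'})$. If it is constant, we have a lift to the unreduced group $KR_d(K)$. Its image in $KO_d$ can be cancelled by a class supported on an orbit of vertices, because $KO_3=0$ and $KU_4\to KO_4$ is onto. This gives a lift to the reduced group. In both cases Proposition \ref{prop:criterion} yields a clutching map.

\subsection{The case $m\geq6$, $n<\nu(m)$}

\begin{lem}\label{lem:q0}
If $4$ divides $q$, then the pair with $F=\pm F_{m,q}(x_1^{a_1},\dots,x_m^{a_m})$ admits a clutching map.
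\end{lem}

\begin{proof}
The weight complex is the join of the complexes of the two factors of $F_{m,q}$. The first is the boundary of a cross-polytope of dimension $q-1$, with the antipodal involution. The second is obtained from the boundaries of two cross-polytopes of dimension $m-q+1$ by removing their common facet. It consists of two discs which are glued along their boundaries and interchanged by the involution. Hence $K$ is a sphere with fundamental cycle $F$, and $cK\cong\RR^{m-q}\times\RR_-^q$. By \eqref{eq:Bott}, the map $\widetilde{KR}_{m-1}(K)\to\widetilde{KU}_{m-1}(K)$ is the complexification $KO_{2q}\to KU_{2q}$, which is onto. So $F$ lifts, and Proposition \ref{prop:criterion} applies.
\end{proof}

Let $q_0$ be the integer occurring in the definition of $\nu(m)$. If $n<\nu(m)$, then $|F|<2^{m+1}-2^{q_0}$. By Lemma \ref{lem:small}, $F$ is a rescaling of $\pm F_{m,q}$ for an even $q$ with $q_0<q\leq m$. This forces $q=q_0+2$, which is divisible by $4$. Lemma \ref{lem:q0} completes the proof of (iii)$\Rightarrow$(i) in Theorem \ref{thm:range}.

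\section{Non-realizable fibrations}\label{sec:nonreal}

The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:range} is trivial. For (ii)$\Rightarrow$(iii) we have to exclude all GKM manifolds and not only sphere bundles. We do this by a direct argument. Let $\square=[-1,1]^q$, with its faces as cells, let $\tau=-\mathrm{id}$, and write $\dd$ for the cellular coboundary.

\begin{lem}\label{lem:cube}
If $q\equiv2\bmod4$, there is no integral $2$-cocycle $c$ on $\square$ which satisfies $\tau^*c=-c$ and is odd on every square.
\end{lem}

\begin{proof}
Let $a$ be the $\tau$-invariant real $1$-cochain obtained by integrating $\frac14\sum_{i<j}t_i\,dt_j$. Then $\dd a=\pm1$ on every square. If $c$ exists, then $\dd a-c=2\,\dd b$ for an integral cochain $b$. Adding the image of this equation under $\tau^*$ gives $\dd a=\dd(b+\tau^*b)$. So $a=b+\tau^*b+\dd f$ for a real $0$-cochain $f$, which we can make invariant by averaging. It follows that $a$ is integral on every edge path between antipodal vertices. But consider the path from $(-1,\dots,-1)$ to $(1,\dots,1)$ which raises the coordinates in their natural order. On it $a$ takes the value $\frac12\binom q2\notin\ZZ$.
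\end{proof}

\begin{prop}\label{prop:nonreal}
Let $6\leq q\leq m$ with $q\equiv2\bmod4$. The orientable fibration with $F=F_{m,q}$ and any number of the common labels \eqref{eq:common} is not the graph of a GKM manifold.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Sigma} we may take $\epsilon\equiv1$. Suppose that $M$ is a GKM manifold with this graph. For $I\subset\{1,\dots,q\}$ with $1\leq|I|\leq3$, let $N_I$ be the component of $M^{H_I}$ through $\np_+$.

The total Betti number of $M$ over any field is $4$. By the Smith--Floyd inequalities \cite[Chapter III]{Bredon}, that of $M^{H_I}$ over any prime field is at most $4$. Its Euler characteristic is $4$ as well. So $N_I$ has no odd homology and is a GKM manifold. No fiber weight vanishes on $H_I$. Hence $N_I$ has dimension $2|I|$, and as its graph is connected, its only fixed points are $\np_+$ and $\spo_+$. In particular,
\begin{equation}\label{eq:NI}
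H_1(N_{\{i,j\}};\ZZ)=0,\qquad H^2(N_{\{i,j,k\}};\RR)=0.
\end{equation}
Choose smooth paths $\gamma_i$ in $N_{\{i\}}$ from $\np_+$ to $\spo_+$, and smooth integral $2$-chains $B_{ij}=-B_{ji}$ in $N_{\{i,j\}}$ with $\partial B_{ij}=\gamma_j-\gamma_i$.

The part of $F$ which involves only $x_1,\dots,x_q$ is $\pm\prod_{i\leq q}(x_i-x_i^{-1})$. Its support is the vertex set of $\square\times0$. Call a vertex red if its coefficient is $+1$ and blue otherwise. Every edge joins a red and a blue vertex, and we orient it from red to blue. The involution $\tau$ preserves the colours. Orient a square $\phi$ with directions $i,j$, and then denote it by $\phi_{ij}$, such that $\partial\phi_{ij}$ is the sum of its edges of direction $j$ minus the sum of its edges of direction $i$.

Let $\phi$ be a face of $\square$ with set of directions $I$, where $1\leq|I|\leq3$. Its vertices restrict to one character of $H_I$. Let $\xi_\phi$ be the corresponding isotypic subbundle of $(TM\otimes\CC)|_{N_I}$. At least three coordinates of this character are $\pm1$, so it is not the restriction of a base weight or of a common weight. Hence the weights of $\xi_\phi$ at $\np_+$ are the red vertices of $\phi$, and those at $\spo_+$ are the blue ones. The Levi-Civita connection of an invariant metric preserves $\xi_\phi$, and $\xi_{\tau\phi}=\overline{\xi_\phi}$.

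Choose unit weight vectors $b_s$ for the vertices $s$ of $\square$, with $b_{-s}=\overline{b_s}$. Let $g_i$ be parallel transport along $\gamma_i$. If $e$ is an edge of direction $i$ from $s$ to $s'$, then
\[
g_ib_s=\exp\bigl(\pi\sqrt{-1}\,h(e)\bigr)\,b_{s'}
\]
for some $h(e)\in\RR$, and we can arrange that $\tau^*h=-h$. Let $\omega_\phi$ be the curvature form of $\det\xi_\phi$, normalized such that the holonomy around the boundary of a chain $B$ is $\exp(\pi\sqrt{-1}\int_B\omega_\phi)$. Define a real $2$-cochain on $\square$ by
\[
\theta(\phi_{ij})=\int_{B_{ij}}\omega_\phi.
\]
Then $\tau^*\theta=-\theta$. The two matchings of the red and blue vertices of a square differ by a transposition. So the holonomy $\det(g_i^{-1}g_j)$ of $\det\xi_\phi$ equals $-\exp(\pi\sqrt{-1}\,h(\partial\phi_{ij}))$. This means that $c=\theta-\dd h$ is an odd integer on every square.

Finally, let $\psi$ be a $3$-dimensional face with directions $i,j,k$. Up to sign, $\partial\psi$ is the sum of its six squares with the orientations $ij$, $jk$, $ki$. Over $N_{\{i,j\}}$ the bundle $\xi_\psi$ is the sum of the bundles of the two squares with directions $i,j$, and similarly for the other pairs. Therefore
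\[
\theta(\partial\psi)=\pm\int_{B_{ij}+B_{jk}+B_{ki}}\omega_\psi.
\]
This is the integral of a closed form over a cycle in $N_{\{i,j,k\}}$, and it vanishes by \eqref{eq:NI}. So $c$ is a cocycle with $\tau^*c=-c$, contradicting Lemma \ref{lem:cube}.
\end{proof}

Taking $q$ as in the definition of $\nu(m)$, we obtain a non-realizable fibration for every $n\geq\nu(m)$. This completes the proof of Theorem \ref{thm:range}. In the smallest case $(m,n)=(6,16)$, the fiber labels are twice the weights of the two half-spin representations of $\mathrm{Spin}(12)$.

Theorem \ref{thm:KR} produces many further examples.

\begin{cor}\label{cor:spinc}
For every closed oriented smooth manifold $X$ of dimension $d\geq2$ there is an orientable standard fibration with $m=d+1$ and weight complex $X\sqcup X$. It is linearly realizable if and only if $X$ is spin$^c$.
\end{cor}

\begin{proof}
Colour the vertices of the barycentric subdivision of a triangulation by dimension, and label them by distinct primes. The facets become pairwise independent vectors in $\ZZ_{>0}^m$, and the fundamental cycle becomes a polynomial $G$ divisible by all $1-x_i$. Then $F=G+\overline G$ comes from an admissible pair without common labels. The involution swaps the two copies of $X$ in $K$, and $\Sigma$ is void by Lemma \ref{lem:Sigma}. A lift of $F$ to $KR_d(K)=KU_d(X)$ is a $KU$-orientation of $X$, which exists if and only if $X$ is spin$^c$. By subtracting a class supported at a point, it can be moved into the reduced group.
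\end{proof}

\section{Pontryagin classes}\label{sec:Pontryagin}

\begin{proof}[Proof of Theorem \ref{thm:Petrie}]
Let $\xi$ be a vector bundle over $S^{2m}$ which realizes a standard fibration. By localization, $\langle\mathrm{ch}(\xi\otimes\CC),[S^{2m}]\rangle$ is, up to sign, the value of $F/\prod(x_i-1)$ at $x=(1,\dots,1)$. Hence $p_k(\xi)$ is $\pm(m-1)!$ times this value times a generator. The Pontryagin classes of the sphere bundle are the pullbacks of those of $\xi$, and the generator pulls back to a primitive class. If $n<2^{m-2}$, then $|F|<2^m$ and so $F=0$. In this case $p_k$ vanishes.

Now let $q$ be the largest multiple of $4$ with $q\leq m$, and let $n\geq2^{m-1}-2^{q-2}$. This covers both existence statements. Take $F=F_{m,q}$ with common labels \eqref{eq:common}. Lemma \ref{lem:q0} provides a clutching map $g$, and the above value is $2^q$. For $a\geq1$ put
\[
g_a(z_1,\dots,z_m)=g\bigl(z_1^a/|z_1|^{a-1},z_2,\dots,z_m\bigr),
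\]
using the power maps of \cite[Section 4.1]{GKZ}. This is a clutching map for the admissible pair obtained by multiplying the first coordinates of all fiber weights by $a$. So its sphere bundle $M_a$ is a GKM manifold. Its class in $\pi_{2m-1}(\SO(2n+1))$ is $a[g]$, and $p_k(M_a)$ has divisibility $(m-1)!\,2^qa$. The cohomology is torsion free, so the $M_a$ are pairwise non-homeomorphic by Novikov's theorem \cite{Novikov}.

The monoid of degree one self-maps of $S^{2n}$ has rational homotopy only in degree $4n-1>2m-1$. So $[g]$ has finite order in its homotopy group. Whenever this order divides $a$, the bundle $M_a$ is fiber homotopy trivial.
\end{proof}

\section{Extensions}\label{sec:extensions}

Theorem \ref{thm:general} applies to all base labels if $m\leq3$, and for every $m$ if any three base labels are independent. We end with two examples for $T=T^2$ which show the limits of our results. The first shows that the base in Theorem \ref{thm:range} has to be standard.

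\begin{ex}
Let the base labels be $(1,1),(1,-1)$, and let $v_1=(1,0)$, $w_1=(0,1)$. Then $\delta_1\neq\delta_2$, so the orientable fibration is of twisted type. It is the graph of the complex quadric $\SO(5)/(\SO(2)\times\SO(3))$. The element $(-1,-1)\in T$ acts trivially on $U$ and by $-1$ on $V$ and $W$. A clutching map would therefore preserve the summand $\RR$ everywhere and act on it by a constant sign. So this graph of a GKM manifold is not linearly realizable.
\end{ex}

The second shows that Theorem \ref{thm:general} fails for four coplanar base labels.

\begin{ex}\label{ex:B2}
Let the base labels be $(1,0),(0,1),(1,1),(1,-1)$, and let
\[
v_1=(2,1),\quad v_2=(-1,2),\qquad w_1=(1,2),\quad w_2=(-2,1).
\]
The Weyl character formula for the spin representation of type $B_2$ gives $F=G+\overline G$ with $G=x_1^{-1}(1+x_2^{-1})\prod_i(1-x^{\alpha_i})$. So the pair is admissible. The product is the $K$-theoretic Euler class of $U$, up to a unit, and hence $[\ul V]=[\ul W]$ in $KO_T(S(U))$. For large $R$, the class $[\ul V]-[\ul W]\in KO_0(\cJ)$ is thus the index of an element of $KO_1(\cA/\cJ)$.

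The non-free part of $S(U)/T$ consists of the orbits of $u_1$ and $u_2$ and an arc from $u_3$ to $u_4$ with generic stabilizer $\ZZ_2$. Accordingly, $\cA/\cJ$ is a sum of complex matrix algebras, two real matrix algebras, and an algebra of paths in a real matrix algebra. The end points of these paths lie in products of one real and several complex matrix algebras. It follows that $KO_1(\cA/\cJ)=\ZZ_2^3$, generated by signs on the summand $\RR$. Therefore $o(\Gamma)=0$.

On the other hand, a realization would be a vector bundle $\xi$ of rank $5$ over $S^8$. By localization,
\[
\langle p_2(\xi),[S^8]\rangle=\pm\frac{v_1^2v_2^2-w_1^2w_2^2}{\alpha_1\alpha_2\alpha_3\alpha_4}=\pm24.
\]
Its spinor bundle would be quaternionic with $\mathrm{ch}_4=p_2(\xi)/24$. This is impossible, because quaternionic bundles over $S^8$ have even $\mathrm{ch}_4$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. Oxford 17 (1966), 367--386.

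\bibitem{BM} M. Bakuradze and R. Meyer, \emph{On equivariant embeddings of $G$-bundles}, arXiv:2511.00734.

\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Cuntz} J. Cuntz, \emph{Noncommutative simplicial complexes and the Baum--Connes conjecture}, Geom. Funct. Anal. 12 (2002), 307--329.

\bibitem{GKWZ} O. Goertsches, P. Konstantis, N. Wardenski and L. Zoller, \emph{On GKM fiber bundles and realizability with full flag fibers}, arXiv:2504.15662.

\bibitem{GKZfib} O. Goertsches, P. Konstantis and L. Zoller, \emph{Realization of GKM fibrations and new examples of Hamiltonian non-K\"ahler actions}, Compos. Math. 159 (2023); arXiv:2003.11298.

\bibitem{GKZcorr} O. Goertsches, P. Konstantis and L. Zoller, \emph{The GKM correspondence in dimension 6}, arXiv:2210.01856.

\bibitem{GKZ} O. Goertsches, P. Konstantis and L. Zoller, \emph{On torus equivariant $S^4$-bundles over $S^4$ and Petrie-type questions for GKM manifolds}, arXiv:2509.03100.

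\bibitem{GKZor} O. Goertsches, P. Konstantis and L. Zoller, \emph{On orientability, Poincar\'e duality, and connectivity of GKM graphs}, arXiv:2608.26999.

\bibitem{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem{GSZ} V. Guillemin, S. Sabatini and C. Zara, \emph{Cohomology of GKM fiber bundles}, J. Algebraic Combin. 35 (2012), 19--59.

\bibitem{HH} I. Hambleton and J.-C. Hausmann, \emph{Equivariant bundles and isotropy representations}, Groups Geom. Dyn. 4 (2010), 127--162.

\bibitem{HMSV} P. Hekmati, M.~K. Murray, R.~J. Szabo and R.~F. Vozzo, \emph{Real bundle gerbes, orientifolds and twisted $KR$-homology}, arXiv:1608.06466.

\bibitem{HiHo} F. Hirzebruch and H. Hopf, \emph{Felder von Fl\"achenelementen in 4-dimensionalen Mannigfaltigkeiten}, Math. Ann. 136 (1958), 156--172.

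\bibitem{Illman} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983), 487--501.

\bibitem{JKMS} D. Jang, S. Kuroki, M. Masuda and T. Sato, \emph{Six-dimensional GKM manifolds with four fixed points}, arXiv:2602.16225.

\bibitem{Kasparov} G.~G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Math. USSR Izv. 16 (1981), 513--572.

\bibitem{Novikov} S.~P. Novikov, \emph{Topological invariance of rational Pontrjagin classes}, Dokl. Akad. Nauk SSSR 163 (1965), 298--300.

\bibitem{Payne} S. Payne, \emph{Toric vector bundles, branched covers of fans, and the resolution property}, J. Algebraic Geom. 18 (2009), 1--36.

\bibitem{Petrie} T. Petrie, \emph{Smooth $S^1$ actions on homotopy complex projective spaces and related topics}, Bull. Amer. Math. Soc. 78 (1972), 105--153.

\bibitem{Potapov} V.~N. Potapov, \emph{Multidimensional Latin bitrades}, Sib. Math. J. 54 (2013); arXiv:1104.1295.

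\bibitem{Schroeder} H. Schr\"oder, \emph{$K$-theory for real $C^*$-algebras and applications}, Pitman Research Notes in Mathematics 290, Longman, 1993.

\bibitem{Suen} Y.-H. Suen, \emph{Tropical Lagrangian multi-sections and toric vector bundles}, arXiv:2106.05705.

\bibitem{Wiemeler} M. Wiemeler, \emph{Exotic torus manifolds and equivariant smooth structures on quasitoric manifolds}, arXiv:1110.1168.

\end{thebibliography}
\end{document}
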